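\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The K-theory of a rational function via winding numbers]{The K-theory of the C*-algebras of a rational function via norms and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hume's formula for the $K$-theory, with the class of the unit, of the $C^*$-algebra of an arbitrary rational function acting on its Julia set. The maps in Pimsner's exact sequence are given by summing and by multiplying a function over the fibres of the rational function. We evaluate the sum on winding numbers and the product on M\"obius transformations. The formulas for the Riemann sphere and the Fatou set follow by the same method.
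\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a rational function of degree $d>1$. Under iteration of $R$, the Riemann sphere $\Ch$ divides into two totally invariant sets: the open \textit{Fatou set} $F_R$, on which the iterates form a normal family, and the non-empty compact \textit{Julia set} $J_R$. We use \cite{Mil} as our reference for this theory.

Kajiwara and Watatani \cite{KW} attached a $C^*$-algebra $\OO_{R,X}$ to the action of $R$ on each of $X=\Ch,F_R,J_R$. They showed that $\OO_{R,J_R}$ is a unital Kirchberg algebra in the UCT class. By the Kirchberg--Phillips Theorem \cite{Phi}, its $K$-groups and the class of its unit therefore form a complete invariant.

Some examples were computed in \cite{KW}, and Nekrashevych \cite[Theorem~6.6]{Nek} treated hyperbolic post-critically finite functions. The general case is due to Hume \cite{Hume}; see also his thesis \cite{Thesis}. He develops a category of $C^*$-correspondences and its exactness properties in $KK$-theory, computes the groups for $\Ch$ and $F_R$, and extracts those for $J_R$ from diagrams relating the three systems. We know of no other proof in this generality.

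In this paper we prove Hume's theorem by a direct calculation on the Julia set. The only result we need about Cuntz--Pimsner algebras is Pimsner's exact sequence. The part of the answer that comes from Herman rings, which accounts for most of the computation in \cite{Hume}, is obtained from the argument principle.

\section{Statement of Results}
The three theorems below are Theorems 1--3 of \cite{Hume}, the main one being Theorem \ref{julia}. Write $e(x)$ for the local degree of $R$ at $x$. For $X=\Ch,F_R,J_R$, let $C_X=\{x\in X:e(x)>1\}$ be the finite set of critical points in $X$. The \textit{trace} (or transfer) and the \textit{norm} of a function $f:X\to\CC$ are
\[
\Phi f(y)=\sum_{R(x)=y}e(x)f(x),\qquad Nf(y)=\prod_{R(x)=y}f(x)^{e(x)}.
\]
Both operations preserve continuity, since the $d$ preimages of $y$, counted with multiplicity, move continuously with $y$. The algebra $\OO_{R,X}$ is the Cuntz--Pimsner algebra of the full and faithful correspondence $E=C_0(X)$ over $C_0(X)$ given by
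\[
(a\cdot\xi\cdot b)(x)=a(x)\xi(x)b(R(x)),\qquad \langle\xi,\eta\rangle=\Phi(\bar\xi\eta).
\]

\subsection{$K$-theory of $\OO_{R,\Ch}$}
On the sphere, only the number of critical points matters.

\begin{main}\label{sphere}
We have $K_1(\OO_{R,\Ch})\simeq\Z$ and $K_0(\OO_{R,\Ch})\simeq\Z^{|C_{\Ch}|+1}$, and the class of the unit belongs to a basis of the latter group.
\end{main}

\subsection{$K$-theory of $\OO_{R,F_R}$}
The function $R$ maps each component of $F_R$ onto a component. A \textit{Fatou cycle} is a periodic orbit of components. It is a \textit{Herman cycle}, and its members are \textit{Herman rings}, if the return map is conformally conjugate to an irrational rotation of an annulus. Let $f_R$ be the number of Fatou cycles, $\mathcal H_R$ the set of Herman cycles, and $h_R=|\mathcal H_R|$.

\begin{main}\label{fatou}
We have $K_1(\OO_{R,F_R})\simeq\Z^{f_R+h_R}$ and $K_0(\OO_{R,F_R})\simeq\Z^{|C_{F_R}|+f_R+h_R}$.
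\end{main}

\subsection{$K$-theory of $\OO_{R,J_R}$}
The complement of a Herman ring $U$ has two components, each containing one of the two components of $\partial U$. For every Herman ring choose a boundary component $\partial^+U$, in such a way that $R(\partial^+U)=\partial^+R(U)$. This is possible because a rotation preserves each end of an annulus. Let $\chi_U\in C(J_R,\Z)$ equal $1$ on the component of $\Ch\setminus U$ containing $\partial^+U$, and $0$ on the other. For $Q\in\mathcal H_R$, put
\[
H_Q=\sum_{U\in Q}\chi_U.
\]
Proposition \ref{winding} will show that $\Phi H_Q-H_Q$ is constant, so we may regard it as an integer. Write $\Z[S]$ for the free abelian group on a set $S$. With an extra symbol $u$, define $H_R:\Z[\mathcal H_R\cup\{u\}]\to\Z[C_{J_R}\cup\{u\}]$ by
\[
H_R(Q)=\sum_{c\in C_{J_R}}H_Q(c)\,c+(\Phi H_Q-H_Q)\,u,\qquad
H_R(u)=\sum_{c\in C_{J_R}}c+(d-1)\,u.
\]
Let $\omega_R$ be the greatest common divisor of the lengths of the Fatou cycles, or $1$ if there are none.

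\begin{main}\label{julia}
For every rational function $R$ of degree $d>1$,
\begin{align*}
K_0(\OO_{R,J_R})&\simeq\coker(H_R)\oplus\Z^{|f_R+h_R-1|},\\
K_1(\OO_{R,J_R})&\simeq\ker(H_R)\oplus\Z/\omega_R\Z\oplus\Z^{|f_R-1|}.
\end{align*}
The first isomorphism takes the class of the unit to the class of $u$ in $\coker(H_R)$.
\end{main}

\section{Methods}
\subsection{Motivation}
Suppose $F_R\neq\emptyset$. Both $K$-groups of the space $J_R$ have generators that come from the Fatou set. Modulo constants, $K^0(J_R)=C(J_R,\Z)$ is generated by the winding numbers $w_\gamma$ of loops $\gamma$ in $F_R$. The group $K^{-1}(J_R)$ is generated by the functions $(z-a)/(z-b)$ with $a,b\in F_R$. We will see that $E$ acts by $\Phi$ in the first degree and by $N$ in the second. On generators, these actions are given by the classical identities
\[
\Phi w_\gamma=w_{R\circ\gamma}+\text{constant},\qquad
N\Big(\frac{z-a}{z-b}\Big)=\text{constant}\cdot\frac{z-R(a)}{z-R(b)}.
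\]
So we only have to push loops and points forward. Every point reaches a Fatou cycle, and every loop either reaches a Herman cycle or stops separating $J_R$. This reduces both calculations to a permutation of a finite set.

\subsection{Relation to earlier work}
Several ingredients are taken from \cite{Hume}: the functions $H_Q$, the rank calculation in Proposition \ref{tracenorm}(1), the Snake Lemma argument that produces $\omega_R$ in Corollary \ref{components}, and the restriction to a small disc in Lemma \ref{bott}. The idea that, under iteration, only Herman rings contribute to $K^{-1}(F_R)$ is also found there \cite[Section~11]{Hume}.

The simplification comes from three steps. First, a determinant computes the action of $E$ in odd degree (Proposition \ref{tracenorm}(2)). We therefore never compare two correspondences, and need none of the theory in \cite[Sections~7--8]{Hume}. Second, winding numbers compute $\Phi$ (Proposition \ref{winding}). This replaces the study of exponential maps at branch points, the inductive limit over the Fatou set, and the passage back to $J_R$ in \cite[Sections~9, 11, 12]{Hume}. Third, the critical points enter through a single homomorphism $\Theta$ (Proposition \ref{reduction}), and $H_R$ is simply a restriction of $\Theta$.

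\section{Organization}
Section \ref{background} states the results we quote. In Section \ref{corr} we describe the action of $E$ on $K$-theory, and in Section \ref{dynamics} we push points and loops forward. Sections \ref{secsphere}, \ref{secfatou} and \ref{secjulia} prove Theorems \ref{sphere}, \ref{fatou} and \ref{julia}. The proof of Theorem \ref{julia} does not use Section \ref{secfatou}, and uses Section \ref{secsphere} only when $J_R=\Ch$.

\section{Background}\label{background}
From now on $F=F_R$ and $J=J_R$. After a M\"obius conjugation we assume $\infty\in J$, so that $F\subseteq\CC$.

\subsection{$K$-theory}
We write $K^{-i}(Y)=K_i(C_0(Y))$, and $\rk:K^0(Y)\to C_0(Y,\Z)$ for the pointwise rank. Recall that $K^{-1}(\Ch)=0$ and $K^0(\Ch)=\Z[1]\oplus\Z\beta$, where the Bott class $\beta$ has rank zero. We use the standard description of the $K$-theory of a planar set \cite[Section~7.5]{HR}.

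\begin{prop}\label{planar}
Let $Y\subseteq\CC$ be compact and non-empty. Then $\rk:K^0(Y)\to C(Y,\Z)$ is an isomorphism. The group $K^{-1}(Y)$ is free abelian on the classes $[z-a]$, with one point $a$ chosen in each bounded component of $\CC\setminus Y$.
\end{prop}

By a change of coordinate, this applies to every non-empty compact $Y\subsetneq\Ch$.

\subsection{Cuntz--Pimsner algebras}
Let $X$ be one of $\Ch,F,J$, and let $\alpha$ be the left action on $E$. The operator $\alpha(a)$ is compact exactly when $a\in C_0(X\setminus C_X)$. This is \cite[Proposition~2.5]{KW}, where it is stated for $\Ch$ and $J$; the proof is local and applies equally to $F$.

Kasparov's Stabilization Theorem \cite[Chapter~6]{Lan} provides an adjointable isometry $V:E\to C_0(X,\ell^2)$. We obtain a $*$-homomorphism
\[
\rho:C_0(X\setminus C_X)\to C_0(X,\mathcal K(\ell^2)),\qquad \rho(a)=V\alpha(a)V^*.
\]
The map $K^{-i}(X\setminus C_X)\to K^{-i}(X)$ induced by $E$ is $\rho_*$. Let $\iota$ be the map between the same groups induced by inclusion. Then \cite[Theorem~4.9]{Pim} reads as follows.

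\begin{prop}\label{pimsner}
With $j:C_0(X)\to\OO_{R,X}$ the inclusion, there is an exact sequence
\[
\begin{tikzcd}
K^0(X\setminus C_X)\arrow[r,"\iota-\rho_*"]&K^0(X)\arrow[r,"j_*"]&K_0(\OO_{R,X})\arrow[d]\\
K_1(\OO_{R,X})\arrow[u]&K^{-1}(X)\arrow[l,"j_*"']&K^{-1}(X\setminus C_X).\arrow[l,"\iota-\rho_*"']
\end{tikzcd}
\]
\end{prop}

\subsection{Holomorphic dynamics}
Every iterate of $R$ has Fatou set $F$ \cite[Lemma~4.4]{Mil}. The three assertions below are, in order, \cite[Theorem~1]{Sul}, \cite[Corollary~2]{Shi} and \cite[Theorem~16.1]{Mil}.

\begin{thm}\label{sullivan}
Every component of $F$ is mapped onto a periodic component by some iterate of $R$. There are finitely many periodic components. If $U$ has period $\ell$ and $S=R^{\circ\ell}$, then either the iterates of $S$ converge locally uniformly on $U$ to a fixed point of $S$, or $S|_U$ is conformally conjugate to an irrational rotation of a disc or an annulus.
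\end{thm}

We also use a fact from the proof of Cauchy's theorem \cite[Proposition~VII.4.4]{Con}. A \textit{loop} is a closed rectifiable curve.

\begin{lemma}\label{contour}
If $K$ is a compact subset of an open set $\Omega\subseteq\CC$, there are finitely many loops in $\Omega\setminus K$ whose winding numbers sum to $1$ on $K$ and to $0$ on $\CC\setminus\Omega$.
\end{lemma}

\section{The correspondence of a rational function}\label{corr}
In this section $X$ is any of $\Ch,F,J$.

\subsection{Trace and norm}
We first diagonalize $\rho$ at each point.

\begin{lemma}\label{fibre}
For each $y\in X$ there are orthonormal vectors $\varepsilon_x\in\ell^2$, indexed by $x\in R^{-1}(y)$, such that $(V\xi)(y)=\sum_x\sqrt{e(x)}\,\xi(x)\varepsilon_x$ for all $\xi\in E$. The operator $\rho(a)(y)$ multiplies $\varepsilon_x$ by $a(x)$ and vanishes on the orthogonal complement of these vectors.
\end{lemma}
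\begin{proof}
We have $\|(V\xi)(y)\|^2=\sum_xe(x)|\xi(x)|^2$, and the values of $\xi$ on $R^{-1}(y)$ are arbitrary. This gives the first claim. The operator $\rho(a)(y)$ sends $(V\xi)(y)$ to $(V(a\xi))(y)$, and both it and its adjoint have range in $\{(V\xi)(y):\xi\in E\}$. This gives the second.
\end{proof}

Let $G(X)$ be the group of nowhere vanishing functions in $1+C_0(X)$. The norm $N$ is a continuous endomorphism of $G(X)$; for $X=F$, extend functions by $1$ on $J$ to see this.

\begin{prop}\label{tracenorm}
\leavevmode
\begin{enumerate}
\item For $k\in K^0(X\setminus C_X)$, we have $\rk(\rho_*k)=\Phi(\rk(\iota k))$.
\item Suppose every class in $K^{-1}(X)$ is of the form $[g]$ with $g\in G(X)$. Then $N_*[g]=[Ng]$ defines an endomorphism of $K^{-1}(X)$, and $\rho_*=N_*\iota$ on $K^{-1}(X\setminus C_X)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{fibre}, $\rk(\rho_*k)(y)=\sum_{R(x)=y}\rk(\iota k)(x)$. Inserting the weights $e(x)$ changes nothing, because $\rk(\iota k)$ vanishes on $C_X$.

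(2) The determinant $K^{-1}(X)\to\pi_0G(X)$ is a left inverse of $g\mapsto[g]$. By hypothesis it is therefore an isomorphism. So $N_*$ is well defined, and every invertible matrix function in $1+M_n(C_0(X))$ has the same class as its determinant.

Represent a class in $K^{-1}(X\setminus C_X)$ by an invertible $v=1+a$ with $a\in M_n(C_0(X\setminus C_X))$. Let $t=\rho(a)$, with $\rho$ applied entrywise, so that $\rho_*[v]=[1+t]$. By Lemma \ref{fibre}, $t(y)$ has rank at most $nd$, and
\[
\det(1+t(y))=\prod_{R(x)=y}\det v(x)=N(\det v)(y).
\]
The second equality holds because $v=1$ on $C_X$.

Let $\pi_m$ be finite rank projections increasing to the identity. Then $t_m=\pi_mt\pi_m$ tends to $t$ uniformly, so for large $m$ the finite matrix function $1+t_m$ represents $\rho_*[v]$. The function $s\mapsto\det(1+s)$ is uniformly continuous on bounded sets of operators of rank at most $nd$, since any two such operators are supported on a common subspace of dimension $4nd$. Hence $\det(1+t_m)\to N(\det v)$ uniformly. For large $m$ we get
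\[
\rho_*[v]=[\det(1+t_m)]=[N(\det v)]=N_*\iota[v].\qedhere
\]
\end{proof}

\subsection{The critical points}
When $\rho_*$ factors through $\iota$, the space $X\setminus C_X$ can be eliminated from Pimsner's sequence. Let $r:K^0(X)\to\Z[C_X]$ be given by $r(k)=\sum_{c\in C_X}\rk(k)(c)\,c$.

\begin{prop}\label{reduction}
Suppose that, for $i=0,1$, $T_i$ is an endomorphism of $K^{-i}(X)$ with $\rho_*=T_i\iota$. Define
\[
\Theta:K^0(X)\to\Z[C_X]\oplus K^0(X),\qquad \Theta(k)=(r(k),\,T_0k-k).
\]
If $\ker\Theta$ and $\ker(T_1-1)$ are free, then
\[
K_0(\OO_{R,X})\simeq\coker\Theta\oplus\ker(T_1-1),\qquad
K_1(\OO_{R,X})\simeq\ker\Theta\oplus\coker(T_1-1).
\]
For compact $X$, the class of the unit corresponds to the class of $(0,[1])$ in $\coker\Theta$.
\end{prop}
\begin{proof}
The image of $r$ consists of the restrictions to $C_X$ of the functions $f\in C_0(X,\Z)$, as each such $f$ is an integer combination of projections. If $f|_{C_X}$ is divisible by $m\geq1$, then $\lfloor f/m\rfloor$ restricts to $f|_{C_X}/m$. So the finitely generated group $\coker r$ is torsion-free, and hence free.

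Since $C_X$ is finite, we have the exact sequence
\[
0\to K^0(X\setminus C_X)\xrightarrow{\iota}K^0(X)\xrightarrow{r}\Z[C_X]\to K^{-1}(X\setminus C_X)\xrightarrow{\iota}K^{-1}(X)\to0.
\]
Put $\delta_i=\rho_*-\iota=(T_i-1)\iota$. Then $\delta_0$ is the restriction of $T_0-1$ to $\ker r$. Thus $\ker\delta_0\simeq\ker\Theta$, and the map $k\mapsto(0,k)$ and the first coordinate projection give an exact sequence
\[
0\to\coker\delta_0\to\coker\Theta\to\coker r\to0.
\]
In odd degree, $\iota$ is onto with kernel $\coker r$. Thus $\coker\delta_1=\coker(T_1-1)$, and
\[
0\to\coker r\to\ker\delta_1\to\ker(T_1-1)\to0
\]
is exact. Both short sequences split, and $\ker\delta_0$ and $\ker\delta_1$ are free. Proposition \ref{pimsner} now gives $K_1(\OO_{R,X})\simeq\ker\delta_0\oplus\coker\delta_1$ and
\[
K_0(\OO_{R,X})\simeq\coker\delta_0\oplus\coker r\oplus\ker(T_1-1)\simeq\coker\Theta\oplus\ker(T_1-1).
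\]
For compact $X$ the unit is the class of $[1]$ in $\coker\delta_0$, which is sent to that of $(0,[1])$.
\end{proof}

\section{Points and loops in the Fatou set}\label{dynamics}
The two calculations of this section rest on the same lemma.

\begin{lemma}\label{perm}
Let $T$ be an endomorphism of an abelian group $A$. Let $B\subseteq A$ be a finite linearly independent set permuted by $T$, and suppose each element of $A$ is mapped into $\Z[B]$ by some power of $T$. Then the sums over the orbits in $B$ form a basis of $\ker(T-1)$, and $\coker(T-1)$ is free of the same rank.
\end{lemma}
\begin{proof}
On $A/\Z[B]$ the map $1-T$ has inverse $1+T+T^2+\cdots$, a sum that is finite on each element. By the Snake Lemma we may replace $A$ with $\Z[B]$, where the claim is clear.
\end{proof}

\subsection{Fatou components}
Let $\Lambda$ be the free abelian group on the components of $F$, with the endomorphism $\sigma(U)=R(U)$. Let $\Lambda_0$ be the subgroup of elements with coefficient sum zero, and let $\sigma_0$ be the restriction of $\sigma$ to $\Lambda_0$.

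\begin{cor}\label{components}
We have $\ker(\sigma-1)\simeq\coker(\sigma-1)\simeq\Z^{f_R}$. If $F\neq\emptyset$, then
\[
\ker(\sigma_0-1)\simeq\Z^{f_R-1},\qquad\coker(\sigma_0-1)\simeq\Z/\omega_R\Z\oplus\Z^{f_R-1}.
\]
\end{cor}
\begin{proof}
By Theorem \ref{sullivan}, Lemma \ref{perm} applies with $B$ the set of periodic components. If $F\neq\emptyset$, then $\sigma-1$ acts on the exact sequence $0\to\Lambda_0\to\Lambda\to\Z\to0$, and is zero on $\Z$. The Snake Lemma gives
\[
0\to\ker(\sigma_0-1)\to\Z^{f_R}\xrightarrow{\lambda}\Z\to\coker(\sigma_0-1)\to\Z^{f_R}\to\Z\to0.
\]
Here $\lambda$ sends the sum over a cycle to its length, so its image is $\omega_R\Z$. Both maps $\Z^{f_R}\to\Z$ have kernel isomorphic to $\Z^{f_R-1}$, and the result follows.
\end{proof}

\subsection{Winding numbers}
Let $M=C(J,\Z)/\Z1$, and write $\equiv$ for equality in $M$. Since $\Phi1=d$, the trace induces an endomorphism $\bar\Phi$ of $M$.

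\begin{prop}\label{winding}
The classes of the functions $H_Q$, $Q\in\mathcal H_R$, form a basis of $\ker(\bar\Phi-1)$, and $\coker(\bar\Phi-1)\simeq\Z^{h_R}$.
\end{prop}
\begin{proof}
We check that the classes of the functions $\chi_U$ satisfy the hypotheses of Lemma \ref{perm}. For a loop $\gamma$ in $F$, let $w_\gamma\in C(J,\Z)$ be its winding number function, with $w_\gamma(\infty)=0$.

\textit{Step 1: the functions $w_\gamma$ generate $M$.} The group $M$ is generated by the indicator functions of the clopen sets $K\subseteq J$ with $\infty\notin K$. By Lemma \ref{contour} with $\Omega=F\cup K$, each of these is a sum of functions $w_\gamma$.

\textit{Step 2: $\Phi w_\gamma\equiv w_{R\circ\gamma}$.} For finite $y\in J$, the function $R-y$ has no zeros or poles on $\gamma$. The argument principle says that
\[
w_{R\circ\gamma}(y)=\sum_{R(x)=y}e(x)w_\gamma(x)-\sum_{R(x)=\infty}e(x)w_\gamma(x)=\Phi w_\gamma(y)-\Phi w_\gamma(\infty).
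\]
At $y=\infty$ both sides vanish.

\textit{Step 3: the $\chi_U$ are permuted by $\bar\Phi$ and are independent in $M$.} In a Herman ring $U$, take an invariant circle $\gamma_U$ of the rotation, directed so that $\partial^+U$ is on its left. This Jordan curve separates the two components of $\Ch\setminus U$, so $w_{\gamma_U}\equiv\chi_U$. The map $R:U\to R(U)$ is a conformal isomorphism and $R(\partial^+U)=\partial^+R(U)$, so $R\circ\gamma_U$ is a curve of the same kind in $R(U)$. By Step 2, $\Phi\chi_U\equiv\chi_{R(U)}$.

Choose $x^+\in\partial^+U$ and $x^-\in\partial U\setminus\partial^+U$. The homomorphism $f\mapsto f(x^+)-f(x^-)$ from $M$ to $\Z$ takes the value $1$ on $\chi_U$. It vanishes on $\chi_{U'}$ for every other Herman ring $U'$, because $\overline U$ is connected and disjoint from $U'$. This proves independence.

\textit{Step 4: some power of $\bar\Phi$ maps $w_\gamma$ into the span of the $\chi_U$.} By Step 2 we may replace $\gamma$ with any of its forward images. So, by Theorem \ref{sullivan}, we may assume that $\gamma$ lies in a periodic component $U$, with return map $S$. If $U$ is a disc, then $w_\gamma=0$. If $U$ is a Herman ring, then $\gamma$ is homotopic in $U$ to a multiple of $\gamma_U$, and $w_\gamma$ is a multiple of $\chi_U$ in $M$.

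Otherwise $S^{\circ n}$ converges uniformly on $\gamma$ to a fixed point. In a M\"obius coordinate which puts this point at $0$, let $D$ be an open round disc about $0$ containing no pole of $S$. Replacing $\gamma$ once more, we may assume $S^{\circ n}(\gamma)\subseteq D$ for all $n\geq0$. One component of $\Ch\setminus\gamma$ contains $\Ch\setminus D$. Let $W$ be any other component, so that $\overline W\subseteq D$ and $\partial W\subseteq\gamma$. If $S^{\circ n}(\overline W)\subseteq D$, then $S^{\circ(n+1)}$ has no pole on $\overline W$ and maps $\partial W$ into $D$, so it maps $\overline W$ into $D$ by the maximum principle. By induction and Montel's Theorem, $W\subseteq F$. Thus $J$ lies in a single component of $\Ch\setminus\gamma$, and $w_\gamma\equiv0$.
\end{proof}

\section{The $K$-theory for the Riemann sphere}\label{secsphere}
Let $U\subsetneq\Ch$ be non-empty, open and connected. By Proposition \ref{planar}, $K^{-1}(\Ch\setminus U)=0$ and the restriction map $K^0(\Ch)\to K^0(\Ch\setminus U)$ has kernel $\Z\beta$. So $K^0(U)$ is infinite cyclic, with a unique generator $\beta_U$ mapping to $\beta_{\Ch}:=\beta$.

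Inclusions of open sets preserve these generators. So does a conformal isomorphism $\varphi:D\to D'$ between topological discs. Indeed, the collapse map from $\Ch$ to the one-point compactification $D^+\cong S^2$, and the collapse map to $(D')^+$ followed by $\varphi^{-1}$, both have degree one and are therefore homotopic.

\begin{lemma}\label{bott}
If $X$ is $\Ch$ or $F$, and $U$ is a component of $X$, then $\rho_*\beta_{U\setminus C_X}=\beta_{R(U)}$.
\end{lemma}
\begin{proof}
Choose a disc $D$ and a function $\xi\in E$ equal to $1$ on $D$, with support in an open subset of $U\setminus C_X$ on which $R$ is injective. For $y\in R(D)$, let $\pi(y)$ be the projection onto the unit vector $(V\xi)(y)$. By Lemma \ref{fibre}, for $a\in C_0(D)$ the function $\rho(a)$ vanishes off $R(D)$, and
\[
\rho(a)(y)=a\big((R|_D)^{-1}(y)\big)\,\pi(y),\qquad y\in R(D).
\]
As $R(D)$ is contractible, $\pi$ is homotopic to a constant rank one projection. Hence $\rho|_{C_0(D)}$ induces the same map on $K$-theory as $a\mapsto a\circ(R|_D)^{-1}$, which sends $\beta_D$ to $\beta_{R(D)}$.
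\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Since $C_{\Ch}\neq\emptyset$, the group $K^0(\Ch\setminus C_{\Ch})$ is generated by its Bott class, which both $\iota$ and $\rho_*$ send to $\beta$. Also $K^{-1}(\Ch)=0$. So in Proposition \ref{reduction} we may take $T_0\beta=\beta$ and $T_0[1]=d[1]$. Then
\begin{equation}\label{thetasphere}
\Theta(\beta)=0,\qquad\Theta([1])=\Big(\sum_{c\in C_{\Ch}}c,\ (d-1)[1]\Big).
\end{equation}
Thus $\ker\Theta=\Z\beta$, and $\coker\Theta$ has a basis consisting of $\beta$, $[1]$ and all but one of the critical points.
\end{proof}

\section{The $K$-theory for the Fatou set}\label{secfatou}
Here points account for the even degree and loops for the odd degree.

\begin{proof}[Proof of Theorem \ref{fatou}]
We may assume $F\neq\emptyset$. As $U$ runs over the components of $F$, the classes $\beta_U$ identify $K^0(F)$ with $\Lambda$, and the classes $\beta_{U\setminus C_F}$ generate $K^0(F\setminus C_F)$. By Lemma \ref{bott} we may take $T_0=\sigma$. Bott classes have rank zero, so $\Theta=(0,\sigma-1)$. By Corollary \ref{components}, $\ker\Theta\simeq\Z^{f_R}$ and $\coker\Theta\simeq\Z^{|C_F|+f_R}$.

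By Proposition \ref{planar}, the exact sequence $K^0(\Ch)\to K^0(J)\to K^{-1}(F)\to0$ identifies $M$ with $K^{-1}(F)$. The identification sends $f$ to $[\exp(2\pi i\tilde f)]$, where $\tilde f$ is a continuous real extension of $f$ to $\Ch$. In particular Proposition \ref{tracenorm}(2) applies. Since $N(\exp(2\pi i\tilde f))=\exp(2\pi i\Phi\tilde f)$, we may take $T_1=\bar\Phi$. Propositions \ref{winding} and \ref{reduction} finish the proof.
\end{proof}

\section{The $K$-theory for the Julia set}\label{secjulia}
On the Julia set, the roles of points and loops are exchanged.

\begin{proof}[Proof of Theorem \ref{julia}]
If $J=\Ch$, then $f_R=h_R=0$ and $\omega_R=1$. In this case $H_R$ is injective, and \eqref{thetasphere} gives $\ker\Theta\simeq\Z$ and $\coker\Theta=\coker(H_R)\oplus\Z\beta$, with $[1]$ in the role of $u$. This is the claim, so assume from now on that $F\neq\emptyset$.

\textit{Odd degree.} For $a\in F$, let $U_a$ be the component containing $a$. Apply Proposition \ref{planar} in the coordinate $1/(z-b_0)$, for some $b_0\in F$. It gives an isomorphism $K^{-1}(J)\simeq\Lambda_0$ under which
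\[
[g_{a,b}]\longmapsto U_a-U_b,\qquad\text{where }g_{a,b}(z)=\frac{z-a}{z-b}\text{ and }a,b\in F.
\]
Every class is thus represented by a product of functions $g_{a,b}$, and Proposition \ref{tracenorm}(2) applies.

Write $R=p/q$ in lowest terms. For finite $y\in J$, the finite preimages of $y$ are the roots of $p-yq$, with the same multiplicities. Since $g_{a,b}(\infty)=1$,
\[
Ng_{a,b}(y)=\frac{p(a)-yq(a)}{p(b)-yq(b)}=\frac{q(a)}{q(b)}\,g_{R(a),R(b)}(y).
\]
Here $q(a)$ and $q(b)$ are non-zero because $R(F)\subseteq F\subseteq\CC$. At $y=\infty$ both outer terms equal $q(a)/q(b)$. So $N_*=\sigma_0$, and we take $T_1=\sigma_0$. By Corollary \ref{components},
\begin{equation}\label{odd}
\ker(T_1-1)\simeq\Z^{f_R-1},\qquad\coker(T_1-1)\simeq\Z/\omega_R\Z\oplus\Z^{f_R-1}.
\end{equation}

\textit{Even degree.} By Propositions \ref{planar} and \ref{tracenorm}(1), we may identify $K^0(J)$ with $C(J,\Z)$ and take $T_0=\Phi$. Then
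\[
\Theta(f)=\Big(\sum_{c\in C_J}f(c)\,c,\ \Phi f-f\Big).
\]
Let $L=\Theta^{-1}(\Z[C_J]\oplus\Z1)$. This is the preimage of $\ker(\bar\Phi-1)$ in $C(J,\Z)$, so by Proposition \ref{winding} it has the basis $\{H_Q\}_{Q\in\mathcal H_R}\cup\{1\}$. If we write $Q$ for $H_Q$ and $u$ for $1$, the restriction $\Theta:L\to\Z[C_J]\oplus\Z1$ is exactly $H_R$.

By the definition of $L$, it follows that $\ker\Theta=\ker(H_R)$ and that $\coker(H_R)$ embeds in $\coker\Theta$. The quotient of $\coker\Theta$ by this subgroup is $\coker(\bar\Phi-1)$, which is free of rank $h_R$ by Proposition \ref{winding}. Hence
\begin{equation}\label{even}
\ker\Theta=\ker(H_R),\qquad\coker\Theta\simeq\coker(H_R)\oplus\Z^{h_R},
\end{equation}
and the class of $(0,1)$ corresponds to that of $u$.

The kernels in \eqref{odd} and \eqref{even} are free. Substituting \eqref{odd} and \eqref{even} into Proposition \ref{reduction} gives both $K$-groups and the class of the unit.
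\end{proof}

\end{document}
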